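\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\V}{{\mathbb{V}}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Van}{\mathrm{Van}}
\newcommand{\divi}{\mathrm{div}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Gaps in the spectrum of hypersurface singularities and tame functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
We show that consecutive spectral numbers of an isolated hypersurface singularity
of multiplicity $m$ differ by at most $1/m$, and never by more than $1/3$. For the
spectrum at infinity of a tame function on an affine manifold we obtain the bound $1$.
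These bounds are sharp. The bound $1$ was predicted, in both situations, by conjectures
of Balnojan and Hertling.
\end{abstract}

\section*{Introduction}
Let $f:(\C^{n+1},0)\to(\C,0)$ be a holomorphic germ with an isolated critical point, of
Milnor number $\mu$ and multiplicity $m$. The monodromy and the Hodge filtration on the
cohomology of its Milnor fibre determine rational numbers
$$0<\alpha_1\leq\alpha_2\leq\cdots\leq\alpha_\mu<n+1,\qquad \alpha_j+\alpha_{\mu+1-j}=n+1,$$
which form the \emph{spectrum} of $f$. We call the differences $\alpha_{j+1}-\alpha_j$ its
\emph{gaps}, and we ask how large they can be.

The quasi-homogeneous case is elementary. There the spectral numbers are, up to a shift, the
weighted degrees of the monomials outside the Jacobian ideal. Every divisor of such a monomial
is again outside this ideal, so no gap exceeds the largest weight, which may be taken to be at
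most $1/2$. For arbitrary $f$ the spectral numbers below $1$ are the jumping numbers of the
multiplier ideals in that range \cite{Bu03}, and consecutive jumping numbers differ by at most
the log canonical threshold \cite{ELSV}. This says nothing about the spectrum between $1$ and $n$.

A general answer is suggested by work of Balnojan and Hertling on a proposal of Cecotti and
Vafa. They attach spectral numbers to certain triangular matrices. Their conjectures
\cite[Conjectures 1.6, 1.7 and 1.9]{BH} would give in this way, up to a shift, the spectrum of every
isolated hypersurface singularity and the spectrum at infinity of every M-tame function. The
numbers they construct come in a cyclic order in which each is at least its predecessor minus one
(cf.\ \cite[Theorem 1.3 and Sect.~3]{BH}). So the conjectures predict that
\emph{no gap is larger than $1$}. As far as we know this has remained open, both for germs and
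for tame functions.

We prove this prediction, without any use of the conjectures. For germs we obtain the stronger bound
$$\alpha_{j+1}-\alpha_j\leq\min\left(\frac1m,\frac13\right)$$
in every dimension (Theorem \ref{local} and Corollary \ref{third}). It is attained by all homogeneous
singularities of degree $m\geq3$. For functions which are M-tame or cohomologically tame we obtain the bound $1$
(Theorem \ref{global}), which is also attained in every dimension.

The local proof is an induction on the dimension, by means of the restriction $f'$ of $f$ to a
general hyperplane. The closest earlier result is due to Dirks and Musta\c{t}\u{a} \cite{DM},
who compared the smallest spectral numbers of $f$ and $f'$. We need an inequality which reaches all
spectral numbers. To get it we write their multiplicities as Euler characteristics of sheaves of logarithmic
forms on a resolution, twist these sheaves by a varying power of a linear form, and control the
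changes by the local vanishing theorem of Musta\c{t}\u{a} and Popa \cite{MP}. The idea of following
Hodge numbers through the chambers of a family of rank one twists comes from Libgober
\cite{Li} and Budur \cite{Bu09}. In the last section the global statement is deduced from the local one, by
Griffiths transversality and the results of N\'emethi and Sabbah \cite{NS}.

\section{The spectrum and logarithmic forms}\label{recall}
In this section we fix our conventions and state the known results which we use.

Let $f:(\C^{n+1},0)\to(\C,0)$, $n\geq0$, have at most an isolated critical point, and let $M_f$ be its
Milnor fibre. The reduced cohomology $\tilde H^k(M_f,\C)$ vanishes for $k\neq n$, and for $k=n$ it carries
a mixed Hodge structure on which the semisimple part of the monodromy acts \cite{Ste77}. For
$0<\beta\leq1$ and $0\leq p\leq n$ put
$$d_f(\beta+n-p)=\dim\Gr_F^p\tilde H^n(M_f,\C)_{\exp(-2\pi i\beta)},$$
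where the subscript denotes an eigenspace, and put $d_f(\alpha)=0$ for all other real $\alpha$. Then
$d_f(\alpha)$ is the multiplicity of $\alpha$ in the spectrum. For an interval $I$ we write
$d_f(I)=\sum_{\alpha\in I}d_f(\alpha)$. With this normalization the smallest spectral number
$\alpha_1(f)$ is the minimal exponent of $f$.

The spectrum lies in the open interval $(0,n+1)$ and is symmetric about $(n+1)/2$. The spectrum of $z^k$
consists of the numbers $j/k$ with $0<j<k$, and that of $f+z^k$ consists of the sums $\alpha+j/k$
with $\alpha$ in the spectrum of $f$. See \cite{Ste77,SS85}.

Suppose that $n\geq1$ and that $f$ has multiplicity $m\geq2$. Its restriction $f'$ to a general hyperplane through the origin
again has an isolated critical point and multiplicity $m$. By \cite{DM} one has
\begin{equation}\label{minimal}
\alpha_1(f')\leq\alpha_1(f)\leq\alpha_1(f')+\frac1m.
\end{equation}
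We will only use the first of these inequalities.

\subsection*{Relative logarithmic forms}
By finite determinacy we may take $f$ to be a polynomial. Let $X\subset\C^{n+1}$ be an affine
Zariski neighbourhood of the origin such that $f$ has no critical point in $X\setminus\{0\}$. By a \emph{resolution} of $f$ we mean a projective
birational morphism $\pi:Y\to X$, with $Y$ smooth, which is an isomorphism over $X\setminus\{0\}$, such that
$E=\pi^{-1}(0)_{\mathrm{red}}=\sum_iE_i$ is a divisor and the support of
$$D=\divi(f\circ\pi)=D_0+\sum_iN_iE_i$$
has simple normal crossings. Here $D_0$ is the strict transform of $f=0$; it is smooth and reduced.

Let $C$ be an effective divisor whose support has simple normal crossings and contains that of $D$.
We write $\Omega^p_Y(\log C)$ for the forms with logarithmic poles along $C_{\mathrm{red}}$ and put
$$\Omega^p_f(\log C)=\Omega^p_Y(\log C)\Big/\frac{df}{f}\wedge\Omega^{p-1}_Y(\log C).$$
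These quotients will only be considered near $E$, where $df/f$ is a nowhere vanishing section of
$\Omega^1_Y(\log C)$. So they are the exterior powers of a locally free sheaf of rank $n$, and we have exact sequences
\begin{equation}\label{wedge}
0\to\Omega^{p-1}_f(\log C)\xrightarrow{\ \frac{df}{f}\wedge\ }\Omega^p_Y(\log C)\to\Omega^p_f(\log C)\to0.
\end{equation}
In particular $\Omega_f^{n+1}(\log C)=0$ and $\Omega^n_f(\log C)\simeq\omega_Y(C_{\mathrm{red}})$.

For a divisor $A$ on $Y$ with real coefficients, let $W(A)$ be the sum of those $E_i$ whose coefficient in $A$
is an integer, and put
$$\calG(A)=\calO_Y(-\lceil A\rceil)\otimes\calO_{W(A)}.$$
This is a line bundle on the projective scheme $W(A)$.

\begin{theorem}[Steenbrink]\label{euler}
For any resolution of $f$, and for $0<\beta\leq1$ and $0\leq p\leq n$,
$$(-1)^{n-p}\chi\left(\Omega^p_f(\log D)\otimes\calG(\beta D)\right)=d_f(\beta+n-p)+(-1)^n\varepsilon_p(\beta),$$
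where $\varepsilon_0(1)=1$ and $\varepsilon_p(\beta)=0$ otherwise.
\end{theorem}
See \cite[Sect.~3]{Ste77} and \cite[Sect.~2]{Ste83}. The description given there uses the
normalization $\rho:\tilde Y\to Y$ of the cover $z^e=f\circ\pi$, with $e$ a common multiple of the $N_i$.
If $\tilde E=\rho^{-1}(E)_{\mathrm{red}}$, it reads
$$\Gr_F^pH^{p+q}(M_f,\C)\simeq H^q\left(\tilde E,\rho^\ast\Omega^p_f(\log D)\otimes\calO_{\tilde E}\right),$$
and the semisimple part of the monodromy is induced by $z\mapsto\exp(2\pi i/e)z$. To obtain our form, let $\beta=k/e$ and let
$h$ be a local meromorphic function on $Y$. Then $z^{-k}h$ is holomorphic on $\tilde Y$ iff $\divi(h)\geq\lceil\beta D\rceil$, and it
vanishes moreover on $\tilde E$ iff $\divi(h)\geq\lceil\beta D\rceil+W(\beta D)$. So the eigensheaf of
$\rho_\ast\calO_{\tilde E}$ for $\exp(-2\pi i\beta)$ is $\calG(\beta D)$. The term $\varepsilon_p(\beta)$ is the
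difference between ordinary and reduced cohomology. Note that $f$ is allowed to be smooth, in which case $d_f=0$.

\subsection*{Local vanishing}
The following is \cite[Corollary C]{MP}.
\begin{theorem}[Musta\c{t}\u{a}--Popa]\label{vanishing}
Let $\Delta$ be an effective $\Q$-divisor on a smooth variety $X$, and let $\pi:Y\to X$ be a log resolution of
$(X,\Delta)$ which is an isomorphism outside the support of $\Delta$. Then, with $A=\pi^\ast\Delta$,
$$R^q\pi_\ast\left(\Omega^p_Y(\log A_{\mathrm{red}})(-\lceil A\rceil)\right)=0\quad\mbox{ for }p+q>\dim X.$$
\end{theorem}

\section{Twisting by a linear form}
Suppose now that $n\geq1$ and that $f$ has multiplicity $m\geq2$. We choose a resolution of $f$ on which the
maximal ideal $\mathfrak m$ of the origin becomes invertible, say $\mathfrak m\calO_Y=\calO_Y(-\sum_im_iE_i)$.
Then $m_i\geq1$, and because $f\in\mathfrak m^m$ we have
\begin{equation}\label{slope}
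N_i\geq m\,m_i\quad\mbox{ for all }i.
\end{equation}
Let $\ell$ be a general linear form. By Bertini's theorem
$$L=\divi(\ell\circ\pi)=L_0+\sum_im_iE_i,$$
where $L_0$ is the strict transform of the hyperplane $\ell=0$, it is smooth, and $B=D_0+L_0+E$ has simple normal crossings. So $L_0$ is a
resolution of $f'=f|_{\ell=0}$, with total transform $D'=D|_{L_0}$. We will use repeatedly that $D$ and $L$ are principal divisors.

Put $\calK^p=\Omega^p_f(\log B)(-D_0-L_0)$. For real numbers $\beta,t\in[0,1]$ consider the effective divisors
$$Z(\beta,t)=\sum_i\left(\lfloor\beta N_i+tm_i\rfloor+1\right)E_i,\qquad
Z^-(\beta,t)=\sum_i\lceil\beta N_i+tm_i\rceil E_i.$$
Their difference is $W(\beta D+tL)$. For $0\leq p\leq n+1$ we define
\begin{eqnarray*}
\phi_p(\beta,t)&=&(-1)^{n-p}\chi\left(\calK^p\otimes\calO_{Z(\beta,t)}\right),\\
\delta_p(\beta,t)&=&(-1)^{n-p}\chi\left(\calK^p(-Z^-(\beta,t))\otimes\calO_{W(\beta D+tL)}\right).
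\end{eqnarray*}
By additivity of the Euler characteristic
\begin{equation}\label{jump}
\delta_p(\beta,t)=\phi_p(\beta,t)-(-1)^{n-p}\chi\left(\calK^p\otimes\calO_{Z^-(\beta,t)}\right).
\end{equation}
Thus, in each variable separately, $\phi_p$ is a right continuous step function whose jumps are given by $\delta_p$.
Observe that $D_0+L_0+Z^-(\beta,t)$ equals $\lceil\beta D+tL\rceil$ if $\beta,t>0$, equals
$\lceil\beta D\rceil+L_0$ if $\beta>0=t$, and equals $\lceil tL\rceil+D_0$ if $t>0=\beta$.

We study $\delta_p$ first in the interior of the unit square and then on its sides.

\begin{lemma}\label{positive}
If $\beta$ and $t$ are rational and $0<\beta,t<1$, then $\delta_p(\beta,t)\geq0$.
\end{lemma}
{\em Proof } Put $A=\beta D+tL$, $W=W(A)$ and
$$H^{p,q}(A)=H^q\left(W,\Omega^p_f(\log B)\otimes\calG(A)\right).$$
Then $\delta_p(\beta,t)=\sum_q(-1)^{n-p-q}\dim H^{p,q}(A)$, so it suffices to show that $H^{p,q}(A)=0$ for $p+q\neq n$.

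For small rational $\eta>0$ we have $\lceil A+\eta D\rceil=\lceil A\rceil+W$, which gives the exact sequence
$$0\to\calO_Y(-\lceil A+\eta D\rceil)\to\calO_Y(-\lceil A\rceil)\to\calG(A)\to0.$$
Both $A$ and $A+\eta D$ are pulled back from $X$ and have support $B$. Tensor the sequence with $\Omega^p_Y(\log B)$.
As $X$ is affine, Theorem \ref{vanishing} shows that
\begin{equation}\label{absolute}
H^q\left(W,\Omega^p_Y(\log B)\otimes\calG(A)\right)=0\quad\mbox{ for }p+q>n+1.
\end{equation}
From (\ref{wedge}) we get the exact sequence
$$H^{p+1,q-1}(A)\to H^{p,q}(A)\to H^q\left(W,\Omega^{p+1}_Y(\log B)\otimes\calG(A)\right).$$
If $p+q>n$, the last term vanishes by (\ref{absolute}). Since $\Omega^{n+1}_f(\log B)=0$, descending induction on $p$ gives
$H^{p,q}(A)=0$ for $p+q>n$.

The same holds for $A^\ast=(1-\beta)D+(1-t)L$. Now $W(A^\ast)=W$ and
$$\lceil A\rceil+\lceil A^\ast\rceil=D+L+B-W.$$
The dualizing sheaf of $W$ is $\omega_Y(W)\otimes\calO_W$, and the wedge product is a perfect pairing of
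$\Omega^p_f(\log B)$ and $\Omega^{n-p}_f(\log B)$ with values in $\omega_Y(B)$. Hence by Serre duality $H^{p,q}(A)$ is dual to
$H^{n-p,n-q}(A^\ast)$, which vanishes if $p+q<n$.
QED

\begin{lemma}\label{ends}
Let $0<\beta\leq1$, $0\leq p\leq n$ and $\alpha=\beta+n-p$. Then
\begin{enumerate}
\item $\delta_p(\beta,0)=d_f(\alpha)+d_{f'}(\alpha-1)$;
\item $\delta_p(\beta,1)=d_f(\alpha)+d_{f'}(\alpha)$, provided that $\alpha<n$.
\end{enumerate}
\end{lemma}
{\em Proof } Near a point of $E\cap L_0$ there are coordinates in which $f\circ\pi$ is a monomial and $L_0$ is given
by a coordinate $y$ which does not occur in this monomial. One passes from a basis of $\Omega^1_f(\log D)$ to a basis of
$\Omega^1_f(\log B)$ on replacing $dy$ by $dy/y$. So restriction to $L_0$ and residue along $L_0$ give exact sequences
$$0\to\Omega^p_f(\log B)(-L_0)\to\Omega^p_f(\log D)\to\Omega^p_{f'}(\log D')\to0,$$
$$0\to\Omega^p_f(\log D)\to\Omega^p_f(\log B)\to\Omega^{p-1}_{f'}(\log D')\to0.$$
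As $L_0$ is transverse to $D$, they remain exact after tensoring with $\calG(\beta D)$, and the restriction of $\calG(\beta D)$ to
$L_0$ is $\calG(\beta D')$. By definition
\begin{eqnarray*}
\delta_p(\beta,0)&=&(-1)^{n-p}\chi\left(\Omega^p_f(\log B)(-L_0)\otimes\calG(\beta D)\right),\\
\delta_p(\beta,1)&=&(-1)^{n-p}\chi\left(\Omega^p_f(\log B)\otimes\calG(\beta D)\right),
\end{eqnarray*}
where in the second line we have dropped the trivial factor $\calO_Y(-L)$. Theorem \ref{euler}, applied to $f$ and to $f'$, now yields
\begin{eqnarray*}
\delta_p(\beta,0)&=&d_f(\alpha)+d_{f'}(\alpha-1)+(-1)^n\left(\varepsilon_p(\beta)-\varepsilon_p(\beta)\right),\\
\delta_p(\beta,1)&=&d_f(\alpha)+d_{f'}(\alpha)+(-1)^n\left(\varepsilon_p(\beta)-\varepsilon_{p-1}(\beta)\right).
\end{eqnarray*}
The last bracket is non-zero only for $\alpha=n$ and $\alpha=n+1$.
QED

\vspace{4mm}\noindent
The two remaining sides of the square fit together, because $\ell$ has no vanishing cohomology.

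\begin{lemma}\label{glue}
Let $1\leq k\leq n+1$ and $0<t\leq1$, with $(k,t)\neq(1,1)$. Then $\delta_k(1,t)=\delta_{k-1}(0,t)$.
\end{lemma}
{\em Proof } Near $E$ there is an exact sequence of locally free sheaves
$$0\to\Omega^{k-1}_f(\log B)(-D_0)\xrightarrow{\ \frac{df}{f}\wedge\ }\Omega^k_Y(\log L)\to\Omega^k_f(\log B)\to0.$$
Outside $D_0$ this is (\ref{wedge}). At a point of $E\cap D_0$ choose coordinates $x_0,\ldots,x_n$ adapted to $B$, such that $D_0$ is given by $x_0=0$
and $f\circ\pi$ is a monomial. For $i\geq1$ put $\theta_i=dx_i/x_i$ if $x_i=0$ is a branch of $B$, and $\theta_i=dx_i$ otherwise. Then
$df/f,\theta_1,\ldots,\theta_n$ is a basis of $\Omega^1_Y(\log B)$ and $x_0\,df/f,\theta_1,\ldots,\theta_n$ is a basis of
$\Omega^1_Y(\log L)$, so exactness is clear there too.

Tensoring with $\calG(tL)$ we find
$$\delta_k(1,t)-\delta_{k-1}(0,t)=(-1)^{n-k}\chi\left(\Omega^k_Y(\log L)\otimes\calG(tL)\right).$$
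Now $\pi$ is also a resolution of $\ell$. By (\ref{wedge}) for $\ell$, the last Euler characteristic equals
$$\chi\left(\Omega^k_\ell(\log L)\otimes\calG(tL)\right)+\chi\left(\Omega^{k-1}_\ell(\log L)\otimes\calG(tL)\right).$$
Both terms vanish by Theorem \ref{euler}, as $d_\ell=0$ and $\varepsilon_k(t)=\varepsilon_{k-1}(t)=0$.
QED

\section{Comparison with a hyperplane section}
With the same notations, we now follow the twisted multiplicities from $t=1$ to $t=0$.

\begin{proposition}\label{compare}
For every real number $a$ one has
$$d_f\left(\left(a,a+\tfrac1m\right]\right)\ \geq\ d_{f'}\left(\left(a+\tfrac1m-1,a\right]\right).$$
\end{proposition}
{\em Proof } Let $e=m\prod_iN_im_i$. By Theorem \ref{euler} the spectral numbers of $f$ and $f'$ lie in $\frac1e\Z$. Both sides of
the inequality are right continuous step functions of $a$, so we may assume that $a$ is rational and $a\notin\frac1e\Z$. Then no endpoint of
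the two intervals is a spectral number. By the symmetry of the two spectra, neither side changes when $a$ is replaced by
$n+1-\frac1m-a$. So we may assume that $a<(n+1)/2$, hence $a<n$. We may also assume that $a>0$, as otherwise the right hand side is zero.

For $0<\beta\leq1$ and $0\leq p\leq n$ put $d^t(\beta+n-p)=\delta_p(\beta,t)$, and consider the counting function
$$\Phi(\alpha,t)=\sum_{0<\gamma\leq\alpha}d^t(\gamma),\qquad 0\leq\alpha\leq n+1,\quad 0\leq t\leq1.$$
By Lemma \ref{ends}
\begin{eqnarray*}
\Phi(a,1)&=&d_f((0,a])+d_{f'}((0,a]),\\
\Phi(a+\tfrac1m,0)&=&d_f((0,a+\tfrac1m])+d_{f'}((-1,a+\tfrac1m-1]).
\end{eqnarray*}
So we have to prove that $\Phi(a,1)\leq\Phi(a+\frac1m,0)$. We will show that $\Phi$ does not decrease along the segment
$$(\alpha,t)=(a+s/m,\,1-s),\qquad0\leq s\leq1.$$

On the closed strip $\alpha=\beta+n-p$, $0\leq\beta\leq1$, summing the jumps in the first variable gives
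$$\Phi(\alpha,t)=\phi_p(\beta,t)+c_p(t),\qquad c_p(t)=\sum_{k=p+1}^{n+1}\left(\phi_k(1,t)-\phi_{k-1}(0,t)\right);$$
recall that $\phi_{n+1}=0$. The function $c_p$ is a right continuous step function. By Lemma \ref{glue} it has no jumps, except possibly for $p=0$ at $t=1$.
The only point of our segment with $t=1$ has $\alpha=a<n$, so it is not in the strip $p=0$. Hence on the part of the segment
inside each strip, $\Phi$ differs from $\phi_p$ by a constant.

Along the segment the divisor $Z(\beta,t)$ can change only where one of the functions
$$u_i(s)=\alpha N_i+tm_i=aN_i+m_i+s\left(\frac{N_i}{m}-m_i\right)$$
takes an integral value. Suppose that $u_i(s)\in\Z$. If $s=0$, if $s=1$, or if $\alpha$ is an integer, then $aN_i$, $amN_i$ or $amm_i$ respectively
is an integer, which contradicts $a\notin\frac1e\Z$. So $0<\beta,t<1$ at such a point. Moreover $u_i$ is not constant, because $u_i(0)\notin\Z$.
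It follows that $\beta$ and $t$ are rational and, by (\ref{slope}), that $u_i$ is strictly increasing. This applies to every $i$ with $u_i(s)\in\Z$.
Therefore our divisor equals $Z^-(\beta,t)$ just before the point, and $Z(\beta,t)$ at the point and just after it. By (\ref{jump}) the
function $\phi_p$ changes there by $\delta_p(\beta,t)$, which is non-negative by Lemma \ref{positive}.
QED

\vspace{4mm}\noindent{\bf Remark }
For $a=\alpha_1(f')$ the proposition gives back the second inequality of Dirks and Musta\c{t}\u{a} in (\ref{minimal}).

\section{Gaps: the local case}
We can now prove our main result.

\begin{theorem}\label{local}
Let $f:(\C^{n+1},0)\to(\C,0)$ have an isolated critical point and multiplicity $m$. Then
$$\alpha_{j+1}-\alpha_j\leq\frac1m\quad\mbox{ for }1\leq j<\mu.$$
\end{theorem}
{\em Proof } We use induction on $n$. For $n=0$ the spectrum is $\frac1m,\ldots,\frac{m-1}m$.

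Let $n\geq1$, and suppose that $a<b$ are consecutive spectral numbers of $f$ with $b>a+\frac1m$. By Proposition \ref{compare} the
interval $(a+\frac1m-1,a]$ contains no spectral number of $f'$. If $f'$ had spectral numbers on both sides of this interval,
it would have a gap larger than $1-\frac1m\geq\frac1m$, against the induction hypothesis. So the whole spectrum of $f'$ lies on one side.

If it lies to the right, then $\alpha_1(f')>a\geq\alpha_1(f)$. If it lies to the left, we look at the largest spectral
numbers of $f'$ and $f$, which are $n-\alpha_1(f')$ and $n+1-\alpha_1(f)$. We obtain
$$n-\alpha_1(f')\leq a+\tfrac1m-1<b-1\leq n-\alpha_1(f).$$
In both cases $\alpha_1(f')>\alpha_1(f)$, which contradicts (\ref{minimal}).
QED

\begin{corollary}\label{third}
No gap in the spectrum of an isolated hypersurface singularity is larger than $1/3$.
\end{corollary}
Indeed, if $f$ is a Morse singularity there is only one spectral number. Otherwise, by the splitting lemma,
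$f$ is right equivalent to the sum of a germ of multiplicity at least three and of squares of further variables, and each square
merely shifts the spectrum by $1/2$.

\begin{corollary}\label{hodge}
Put $h^p=\dim\Gr^p_F\tilde H^n(M_f,\C)$. If $p<q<r$ and both $h^p$ and $h^r$ are non-zero, then $h^q\geq\max(m,3)$.
\end{corollary}
{\em Proof } We have $h^q=d_f((n-q,n-q+1])$, and the hypothesis implies that $\alpha_1\leq n-q$ and $\alpha_\mu>n-q+1$.
Divide $(n-q,n-q+1]$ into $\max(m,3)$ half-open intervals of equal length. By Theorem \ref{local} and
Corollary \ref{third} each of them contains a spectral number.
QED

\vspace{4mm}\noindent{\bf Example }
If $f$ is homogeneous of degree $m\geq3$, its distinct spectral numbers are the $k/m$ with $n+1\leq k\leq(n+1)(m-1)$.
So Theorem \ref{local} is sharp for all $m\geq3$ and all $n$. For $m=2$ the bound $1/3$ is attained by
$x_0^3+x_1^2+\cdots+x_n^2$.

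\section{Application to tame functions}
Let $U$ be an affine manifold of dimension $n+1$ and let $f:U\to\C$ be a non-constant regular function with isolated
critical points. One calls $f$ \emph{M-tame} if, for some closed embedding of $U$ in an affine space and some choice of a centre, the fibres over any given disc are
transverse to all sufficiently large spheres. One calls $f$ \emph{cohomologically tame} if it has a proper quasi-projective extension for which the direct image of
$\Q_U$ has no vanishing cycles outside $U$. As in \cite{NS} we say that $f$ is \emph{weakly tame} if it has one of these two properties.

A weakly tame function has a \emph{spectrum at infinity} \cite{Sab,NS}. It lies in $[0,n+1]$ and is symmetric about $(n+1)/2$, and its
cardinality is the sum of the Milnor numbers of $f$. We write $d_f^\infty(I)$ for the number of its elements in an interval $I$, and
$d_{f,x}(I)$ for the corresponding number for the germ of $f-f(x)$ at a critical point $x$.

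To turn these counts into Hodge numbers we use Varchenko's device \cite{V} of adding a power of a new variable. Fix integers $0<j<k$ and put
$$g=f+z^k:U\times\C\to\C,\qquad I_p=\left(n+1-p-\tfrac jk,\ n+2-p-\tfrac jk\right]\quad(p\in\Z).$$
The intervals $I_p$ partition the real line and move to the left as $p$ increases. A superscript $(j)$ will denote the eigenspace for
$\exp(2\pi ij/k)$ of the automorphism induced by $z\mapsto\exp(2\pi i/k)z$. We need the following facts.
\begin{enumerate}
\item The function $g$ is weakly tame. Its spectrum at infinity consists of the sums of an element of the spectrum at infinity of $f$
and one of the numbers $1/k,\ldots,(k-1)/k$ \cite[Sect.~2]{NS}.
\item The formation of $Rg_\ast\Q$ commutes with restriction to a fibre and with nearby and vanishing cycles
(\cite[Corollary 8.4]{Sab}, \cite[Sects.~1 and 3]{NS}).
\item For general $u\in\C$ the pair $(U\times\C,g^{-1}(u))$ has cohomology in degree $n+2$ only. The eigenvalues of the
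monodromy at infinity on this cohomology are the $\exp(2\pi i\gamma)$ with $\gamma$ in the spectrum at infinity of $g$, and
$$\dim\Gr_F^pH^{n+2}(U\times\C,g^{-1}(u);\C)^{(j)}=d^\infty_f(I_p).$$
See \cite[Sect.~13]{Sab} and \cite[Sects.~3 and 4]{NS}. The displayed formula is the eigenspace version of formula $(\ast\ast)$,
established in the proof of the proposition in \cite[Sect.~4]{NS}.
\item If $x$ is a critical point of $f$ and $M_{g,x}$ is the Milnor fibre of $g$ at $(x,0)$, then by the local Thom--Sebastiani theorem \cite{V,SS85}
$$\dim\Gr_F^pH^{n+1}(M_{g,x},\C)^{(j)}=d_{f,x}(I_p).$$
\end{enumerate}

Choose a finite set $S\subset\C$, containing the critical values of $f$, outside which $R^{n+1}g_\ast\Q$ underlies a variation of
mixed Hodge structure. Let $\V$ be the local system $(R^{n+1}g_\ast\C)^{(j)}$ on $\C\setminus S$. Our automorphism acts trivially on the
cohomology of $U\times\C$, so the stalk of $\V$ at $u$ is the eigenspace which occurs in (3). Hence
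\begin{equation}\label{ranks}
\mathrm{rank}\,\Gr_F^p(\V\otimes\calO)=d_f^\infty(I_p).
\end{equation}
For $c\in S$ let $\psi_c\V$ be the space of nearby cycles with its limit Hodge filtration, and put
$$\Van_c=\bigoplus_xH^{n+1}(M_{g,x},\C)^{(j)},$$
where $x$ runs over the critical points of $f$ with $f(x)=c$.

\begin{lemma}\label{special}
There is a surjection $r_c:\psi_c\V\to\Van_c$ which is strictly compatible with the Hodge filtrations. The local monodromy at $c$
acts as the identity on its kernel.
\end{lemma}
{\em Proof } By (2) we have the exact sequence of vanishing cycles
$$H^{n+1}(g^{-1}(c),\Q)\to\psi_cR^{n+1}g_\ast\Q\to\bigoplus_xH^{n+1}(M_{g,x},\Q)\to H^{n+2}(g^{-1}(c),\Q).$$
The last term is zero, because $g^{-1}(c)$ is affine of dimension $n+1$. The monodromy acts trivially on the first term.
The middle arrow is induced by the natural morphisms
$$\psi_cRg_\ast\Q\to R\Gamma(\psi_{g-c}\Q)\to R\Gamma(\varphi_{g-c}\Q),$$
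where $\psi_{g-c}$ and $\varphi_{g-c}$ denote nearby and vanishing cycles on $g^{-1}(c)$. These morphisms lift to mixed Hodge modules \cite{Sai}.
So the middle arrow is a morphism of mixed Hodge structures, and it is therefore strict. It remains to take eigenspaces.
QED

\begin{theorem}\label{global}
No gap in the spectrum at infinity of a weakly tame function is larger than $1$.
\end{theorem}
{\em Proof } Suppose that $a<b$ are consecutive elements of the spectrum at infinity of $f$, with $b>a+1$. Let $k$ be a large prime which divides
no denominator occurring in this spectrum. We can choose $j$ and $p$ such that $I_p$ is contained in the open interval $(a,b)$. By (1) the spectrum at infinity of $g$
contains no integer. By (3) the monodromy at infinity of $\V$ therefore does not have the eigenvalue $1$. In particular, $\V$ has no
non-zero constant subsystem or quotient.

By (\ref{ranks}) the Hodge bundles $F^p$ and $F^{p+1}$ of $\V\otimes\calO$ coincide, and they are neither zero nor everything. As is well known,
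such a step of a Hodge filtration is flat: Griffiths transversality gives
$$\nabla F^{p+1}\subset F^p\otimes\Omega^1=F^{p+1}\otimes\Omega^1.$$
So $F^p=F^{p+1}=\V'\otimes\calO$ for a local subsystem $\V'$ with $0\neq\V'\neq\V$. For every $c\in S$ it follows that
$F^p\psi_c\V=F^{p+1}\psi_c\V=\psi_c\V'$, and Lemma \ref{special} gives
$$F^p\Van_c=F^{p+1}\Van_c=r_c(\psi_c\V').$$
Using (4) we draw three conclusions about the spectra of the critical points of $f$.

First, $\Gr_F^p\Van_c=0$ for all $c$, so no local spectral number lies in $I_p$.

Secondly, some local spectral number lies to the left of $I_p$. Otherwise $F^{p+1}\Van_c=0$ for all $c$, so $\psi_c\V'\subset\ker r_c$.
Then all local monodromies of $\V'$ at points of $S$ are trivial and $\V'$ is constant, which is impossible.

Thirdly, some local spectral number lies to the right of $I_p$. Otherwise $F^p\Van_c=\Van_c$ for all $c$, so
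$\psi_c\V=\psi_c\V'+\ker r_c$. Then $\V/\V'$ is constant, which is impossible as well.

Now let $x$ be a critical point of $f$ whose smallest spectral number is as small as possible. All local spectra are symmetric about
$(n+1)/2$, so $x$ also carries the largest local spectral number. Thus the spectrum at $x$ has elements on both sides of $I_p$ and none in
$I_p$. It has a gap larger than $1$, in contradiction with Corollary \ref{third}.
QED

\vspace{4mm}\noindent{\bf Example }
The Laurent polynomial
$$x_0+\cdots+x_n+\frac1{x_0\cdots x_n}$$
on $(\C^\ast)^{n+1}$ is weakly tame, and its spectrum at infinity is $0,1,\ldots,n+1$, see \cite{DS}. So the bound of
Theorem \ref{global} is attained in every dimension, and the local bound $1/3$ does not extend to tame functions.

\begin{thebibliography}{99}
\bibitem{BH} S.~Balnojan, C.~Hertling, Conjectures on spectral numbers for upper triangular matrices and for singularities,
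{\sl Math.~Phys.~Anal.~Geom.} {\bf 23} (2020); arXiv:1712.00388.

\bibitem{Bu03} N.~Budur, On Hodge spectrum and multiplier ideals, {\sl Math.~Ann.} {\bf 327} (2003), 257--270.

\bibitem{Bu09} N.~Budur, Unitary local systems, multiplier ideals, and polytopal periodicity of Hodge numbers,
{\sl Adv.~Math.} {\bf 221} (2009), 217--250.

\bibitem{DM} B.~Dirks, M.~Musta\c{t}\u{a}, Minimal exponents of hyperplane sections: a conjecture of Teissier,
{\sl J.~Eur.~Math.~Soc.} {\bf 25} (2023), 4813--4840.

\bibitem{DS} A.~Douai, C.~Sabbah, Gauss--Manin systems, Brieskorn lattices and Frobenius structures (II).
In {\sl Frobenius Manifolds}, Aspects Math.\ E36, Vieweg, Wiesbaden 2004, 1--18.

\bibitem{ELSV} L.~Ein, R.~Lazarsfeld, K.E.~Smith, D.~Varolin, Jumping coefficients of multiplier ideals,
{\sl Duke Math.~J.} {\bf 123} (2004), 469--506.

\bibitem{Li} A.~Libgober, Hodge decomposition of Alexander invariants, {\sl Manuscripta Math.} {\bf 107} (2002), 251--269.

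\bibitem{MP} M.~Musta\c{t}\u{a}, M.~Popa, Hodge ideals for $\Q$-divisors: birational approach,
{\sl J.~\'Ec.~polytech.~Math.} {\bf 6} (2019), 283--328.

\bibitem{NS} A.~N\'emethi, C.~Sabbah, Semicontinuity of the spectrum at infinity,
{\sl Abh.~Math.~Sem.~Univ.~Hamburg} {\bf 69} (1999), 25--35.

\bibitem{Sab} C.~Sabbah, Hypergeometric periods for a tame polynomial, {\sl Port.~Math.} {\bf 63} (2006), 173--226.

\bibitem{Sai} M.~Saito, Mixed Hodge modules, {\sl Publ.~RIMS Kyoto Univ.} {\bf 26} (1990), 221--333.

\bibitem{SS85} J.~Scherk, J.H.M.~Steenbrink, On the mixed Hodge structure on the cohomology of the Milnor fibre,
{\sl Math.~Ann.} {\bf 271} (1985), 641--665.

\bibitem{Ste77} J.H.M.~Steenbrink, Mixed Hodge structure on the vanishing cohomology. In {\sl Real and Complex Singularities,
Oslo 1976}, Sijthoff and Noordhoff, Alphen aan den Rijn 1977, 525--563.

\bibitem{Ste83} J.H.M.~Steenbrink, Mixed Hodge structures associated with isolated singularities,
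{\sl Proc.~Symp.~Pure Math.} {\bf 40}, Part 2 (1983), 513--536.

\bibitem{V} A.N.~Varchenko, On semicontinuity of the spectrum and an upper bound for the number of singular points of a
projective hypersurface, {\sl Soviet Math.~Dokl.} {\bf 27} (1983), 735--739.
\end{thebibliography}
\end{document}
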